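\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hu}{h^u_{\mathrm{top}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\epsilon}

\title[A short proof of continuity of entropy]{A short proof of the continuity of topological entropy at certain partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of W.~Wu on the continuity of entropy at partially hyperbolic diffeomorphisms with uniform exponential growth along the unstable foliation and subexponential growth in the center direction. The proof counts unstable balls and shadows orbits by points of unstable leaves. It relies on the unstable manifold theorem, and uses no invariant measures, Lyapunov exponents, volume growth or Yomdin theory. It gives continuity of the topological entropy in the $C^1$ topology, which contains both the $C^1$ lower semicontinuity and the $C^\infty$ continuity in the original statement.
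\end{abstract}

\maketitle

\section{Introduction}

Topological entropy is the exponential rate at which a dynamical system produces distinguishable orbits, and it is natural to ask how this rate responds to a perturbation. Near an Anosov diffeomorphism it is constant, by structural stability. Near a partially hyperbolic diffeomorphism it can jump in either direction, and the two kinds of semicontinuity have been studied by different methods.

Upper semicontinuity is known under assumptions of smoothness or hyperbolicity:
\begin{enumerate}
\item It holds in the $C^\infty$ topology \cite{Yom,New}, and can fail in finite regularity \cite{Mis}.
\item It holds in the $C^1$ topology away from homoclinic tangencies \cite{LVY}.
\item Its analogue for the unstable volume growth holds at all $C^1$ partially hyperbolic diffeomorphisms \cite{RSY}.
\end{enumerate}

Lower semicontinuity requires a source of entropy that survives perturbation:
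\begin{enumerate}
\item For $C^{1+\alpha}$ surface diffeomorphisms, the source is a horseshoe \cite{Ka}.
\item In \cite{HSX}, it is a homology class carried by an invariant foliation.
\item Near time-one maps of Anosov flows, it is a family of unstable disks that grow at a uniform rate \cite{SY}.
\end{enumerate}

Wu \cite[Theorem A]{Wu} turned the last mechanism into a criterion that allows a center of any dimension. The lower bound in his proof is a direct count, but the upper bounds rest on a good deal of theory. For the unstable entropy he uses the variational principle of \cite{HHW} and the semicontinuity theorem of \cite{Yang}. To pass to the topological entropy he uses the equality of unstable entropy and volume growth \cite[Theorem C]{HHW}, the refined Ruelle inequality of \cite{HSX} and the classical variational principle. The $C^\infty$ statement needs \cite{Yom,New} as well.

Part of this can now be done geometrically. One converts unstable entropy into volume growth by \cite[Theorem C]{HHW}, makes the growth uniform in the base point by a recent result of Zang \cite[Section 3.1]{Za}, and then perturbs as in \cite[Section 2.1]{RSY}. The passage to topological entropy still goes through invariant measures and their Lyapunov exponents \cite{HSX,Sa}.

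In this paper we prove the whole theorem by counting. There are three steps.
\begin{enumerate}
\item A single covering induction bounds the number of separated points in unstable balls, at once for all base points and all nearby maps. It replaces the three geometric results just quoted. Its main device, a time that depends on the point, goes back to Bowen \cite[Theorem 17]{Bow1}. Zang \cite{Za} applied it to unstable volumes of a fixed map, and covers at a fixed time were iterated in \cite{RSY}.
\item A first order Taylor expansion shows that an orbit segment is shadowed from any unstable ball that passes close enough to its initial point. If the center grows slowly, few balls are needed to shadow all orbits. This replaces the remaining ergodic theory and Yomdin theory, and is the main simplification. The successive corrections along unstable leaves are modeled on Bowen's proof of the shadowing lemma \cite{Bow2}. A related reduction to unstable leaves, for dynamically coherent maps with one-dimensional nonexpanding center, appears in \cite[Section 2.2]{SY}.
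\item The lower bound is the packing argument of Saghin--Yang \cite{SY} and Wu \cite{Wu}. We derive it from the comparison lemma already used in step (1).
\end{enumerate}

\subsection{Statement of main results}
Let $M$ be a closed Riemannian manifold. For a continuous map $T:M\to M$, let $N(T,n,\e)$ be the largest cardinality of a set whose points are more than $\e$ apart in the metric $d_n(y,z)=\max_{0\le j<n}d(T^jy,T^jz)$. Then
$$\htop(T)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log N(T,n,\e).$$
This number is finite if $T$ is $C^1$, and $\htop(T^N)=N\htop(T)$ for $N\ge1$; see \cite[Chapter 7]{W}.

We call $f\in\Diff^1(M)$ \emph{partially hyperbolic} (a \emph{PHD}) if it has a continuous invariant splitting $TM=E^s_f\oplus E^c_f\oplus E^u_f$ such that, in some Riemannian metric,
$$\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|$$
for all unit vectors $v^\sigma\in E^\sigma_f(x)$ and all $x\in M$. We fix such a metric, and allow $E^s_f$ or $E^c_f$ to be zero. We write $d^u$ for the intrinsic distance on the leaves of the unstable foliation $W^u_f$. The open $d^u$-ball of radius $t$ about $x$ is denoted by $W^u_f(x,t)$ and called an \emph{unstable $t$-ball}. The unstable topological entropy $\hu$ is defined in Section 2.

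The first step of the proof gives the following result, which is \cite[Proposition 1.1]{Wu}.

\begin{proposition}\label{usc}
The function $\hu$ is upper semicontinuous in the $C^1$ topology at every $C^1$ PHD.
\end{proposition}

The two hypotheses of the main theorem are those of \cite{Wu}.

\begin{definition}\label{ueg}
Let $f$ be a $C^1$ PHD and $h=\hu(f)$.
\begin{enumerate}
\item $f$ has \emph{uniform exponential growth along the unstable foliation} if each $\rho>0$ and each sufficiently small $\delta>0$ admit an integer $N\ge1$ with this property: every set $f^NW^u_f(x,\delta)$, $x\in M$, contains at least $e^{N(h-3\rho)}$ pairwise disjoint unstable $2\delta$-balls.
\item $f$ has \emph{subexponential growth in the center direction} if each $\e>0$ admits a constant $C_\e$ with $\|D_xf^n|_{E^c_f(x)}\|\le C_\e e^{n\e}$ for all $x\in M$ and $n\ge1$.
\end{enumerate}
\end{definition}

\begin{TheoremA}
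Suppose that the $C^1$ PHD $f$ has uniform exponential growth along the unstable foliation.
\begin{enumerate}
\item The function $\hu$ is continuous at $f$ in the $C^1$ topology.
\item If $f$ also has subexponential growth in the center direction, then $\htop$ is continuous at $f$ in the $C^1$ topology. In particular it is $C^1$ lower semicontinuous at $f$, and its restriction to $\Diff^\infty(M)$ is continuous at $f$ when $f$ is $C^\infty$.
\end{enumerate}
\end{TheoremA}

\begin{remark}
Part (2) of \cite[Theorem A]{Wu} consists of the last sentence above. We do not claim the additional $C^1$ upper semicontinuity as a new fact. It can be obtained by the measure-theoretic argument that \cite[Section 2.2]{RSY} gives for time-one maps, where the result is credited to \cite{CY}. Our contribution is the proof.
\end{remark}

Section 2 contains the two upper bounds. Section 3 contains the lower bound and completes the proof of Theorem A. Section 4, which is not needed for the proof, treats algebraic examples.

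\section{Unstable topological entropy}

Let $g$ be a PHD. For points on the same unstable leaf, put $d^u_n(y,z)=\max_{0\le j<n}d^u(g^jy,g^jz)$. A subset of a leaf is \emph{$(n,\e)$ u-separated} if its points are at least $\e$ apart for $d^u_n$. Let $N^u(g,n,\e,x,\delta)$ be the largest cardinality of such a subset of $\overline{W^u_g(x,\delta)}$, the closure being taken in the leaf. If a subset attains this cardinality, the open $d^u_n$-balls of radius $\e$ about its points cover $\overline{W^u_g(x,\delta)}$.

\begin{definition}[\cite{HHW}]
Set
$$h(g,x,\delta)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log N^u(g,n,\e,x,\delta),$$
where the limit in $\e$ is a supremum. The \emph{unstable topological entropy} is $\hu(g)=\lim_{\delta\to0}\sup_{x\in M}h(g,x,\delta)$.
\end{definition}

The only result of hyperbolic theory that we need is the classical unstable manifold theorem; see \cite[Sections 5 and 6]{HPS} or \cite[Section 4]{CP}.

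\begin{theorem}\label{umt}
Every $C^1$ PHD $f$ has a $C^1$ neighborhood $\U$ and constants $\lambda>1$, $r_0>0$ with the following properties.
\begin{enumerate}
\item Each $g\in\U$ is a PHD, its splitting at $x$ depends continuously on $(g,x)$, and $\|Dg\,v\|\ge\lambda\|v\|$ for $v\in E^u_g$. The bundle $E^u_g$ is tangent to a $g$-invariant foliation $W^u_g$ with $C^1$ leaves.
\item For $(g,x)\in\U\times M$ there is a $C^1$ embedding $\phi_{g,x}$ of the closed $2r_0$-ball of $E^u_g(x)$ into the leaf $W^u_g(x)$. Its image $P_g(x)$ contains $W^u_g(x,r_0)$, $\phi_{g,x}(0)=x$, and $D_0\phi_{g,x}$ is the inclusion. In local isometric trivializations of $E^u$, the map $\phi_{g,x}$ depends continuously on $(g,x)$ in the $C^1$ topology.
\end{enumerate}
\end{theorem}

From now on $f,\U,\lambda,r_0$ are fixed, and all maps $g$ belong to $\U$. By (1), $g$ multiplies the lengths of curves in unstable leaves by at least $\lambda$. Hence $d^u_{n+1}(y,z)=d^u(g^ny,g^nz)$, and the open $t$-ball about $z$ in this metric is
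$$B^g_n(z,t):=g^{-n}W^u_g(g^nz,t)\subset W^u_g(z,t).$$
By (2), for fixed $g$ the embeddings $\phi_{g,x}$ form a compact family. Thus, uniformly in $x$,
\begin{equation}\label{tangent}
\exp_x^{-1}\phi_{g,x}(v)=v+o(\|v\|),\qquad d^u(x,\phi_{g,x}(v))=\|v\|+o(\|v\|).
\end{equation}
In particular, there is $\eta=\eta(g)>0$ such that $d^u(y,z)\le2d(y,z)$ whenever $d^u(y,z)\le\eta$.

The next lemma records two simple facts from \cite{HHW}, with their proofs.

\begin{lemma}\label{basic}
For $0<\delta\le r_0$ we have $\hu(g)=\sup_xh(g,x,\delta)$. Moreover, $\hu(g)\le\htop(g)$.
\end{lemma}

\begin{proof}
If $\delta'<\delta$, the compact set $\overline{W^u_g(x,\delta)}$ is covered by finitely many balls $W^u_g(x_i,\delta')$, so $h(g,x,\delta')\le h(g,x,\delta)\le\max_ih(g,x_i,\delta')$. Thus $\sup_xh(g,x,\delta)$ does not depend on $\delta$.

Now take $2\delta\le\eta$ and $\e\max\|Dg\|\le\eta$. Let $y,z\in\overline{W^u_g(x,\delta)}$ satisfy $d^u_n(y,z)\ge\e$. At the first time $j\ge0$ with $d^u(g^jy,g^jz)\ge\e$, this distance is at most $\eta$. So $d_n(y,z)\ge\e/2$, and $N^u(g,n,\e,x,\delta)\le N(g,n,\e/3)$.
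\end{proof}

Both covers and packings will be transferred from $f$ to $g$ by the following comparison. Put $\kappa=\sqrt2$.

\begin{lemma}\label{compare}
Fix $x\in M$ and $n\ge1$. If $(g,y)$ is close enough to $(f,x)$, there is a bijection $\theta:P_f(x)\to P_g(y)$ with $\theta(x)=y$ and
\begin{equation}\label{incl}
B^g_j(\theta z,t/\kappa)\subset\theta B^f_j(z,t)\subset B^g_j(\theta z,\kappa t)
\end{equation}
for $j\in\{0,n\}$, $z\in W^u_f(x,r_0/3)$ and $0<t\le r_0/3$.
\end{lemma}

\begin{proof}
Let $\theta=\phi_{g,y}\circ\phi_{f,x}^{-1}$, using a local trivialization. As $(g,y)\to(f,x)$, the map $g^j\circ\phi_{g,y}$ converges in $C^1$ to $f^j\circ\phi_{f,x}$, which is an immersion of a compact disk. So for $(g,y)$ close to $(f,x)$, for $j\in\{0,n\}$ and for every curve $\gamma$ in $P_f(x)$, the lengths of $f^j\gamma$ and $g^j\theta\gamma$ differ by a factor of at most $\kappa$.

A curve in the leaf that starts at $z$, and whose $f^j$-image is shorter than $t$, is itself shorter than $t$. It therefore stays in $P_f(x)$, and the second inclusion follows. In particular $\theta z\in W^u_g(y,\kappa r_0/3)$. Since $\kappa+1/\kappa<3$, a curve in the leaf that starts at $\theta z$, and whose $g^j$-image is shorter than $t/\kappa$, stays in $P_g(y)$. Applying $\theta^{-1}$ to it gives the first inclusion.
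\end{proof}

\begin{proposition}\label{cover}
Let $s>\hu(f)$ and $\delta_1=r_0/12$. There are a neighborhood $\V$ of $f$ and constants $K_\e$, $\e>0$, such that
$$N^u(g,n,\e,y,\delta_1)\le K_\e e^{ns}\qquad\text{for all }g\in\V,\ y\in M,\ n\ge1.$$
\end{proposition}

\begin{proof}
Let $r=2\delta_1$ and $x\in M$. Since $h(f,x,\kappa r)<s$, there is a time $\tau=\tau(x)\ge1$ with $N^u(f,\tau+1,r/\kappa,x,\kappa r)\le e^{\tau s}$. So $W^u_f(x,\kappa r)$ is covered by at most $e^{\tau s}$ balls $B^f_\tau(p_i,r/\kappa)$, with centers in $\overline{W^u_f(x,\kappa r)}$. For $(g,y)$ near $(f,x)$, Lemma \ref{compare} gives
$$W^u_g(y,r)\subset\theta W^u_f(x,\kappa r)\subset\bigcup_iB^g_\tau(\theta p_i,r).$$
By compactness of $M$, there are a neighborhood $\V$ of $f$ and an integer $L$ with this property: for each $g\in\V$ and $y\in M$ there is $\tau\in\{1,\dots,L\}$ such that $g^\tau W^u_g(y,r)$ is covered by at most $e^{\tau s}$ unstable $r$-balls.

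Fix $g\in\V$. For $n\in\mathbb Z$, let $A_n$ be the supremum over $y$ of the least number of unstable $r$-balls needed to cover $g^nW^u_g(y,r)$. Since $g^{-1}$ contracts leaves, $A_n=1$ for $n\le0$. Writing $g^n=g^{n-\tau}\circ g^\tau$, we get
$$A_n\le\max_{1\le\tau\le L}e^{\tau s}A_{n-\tau}.$$
As $s>0$, induction gives $A_n\le e^{(n+L)s}$ for all $n\ge-L$.

Finally, choose $k\ge0$ with $\lambda^k\e\ge2r$. The map $g^{n+k}$ sends the points of an $(n,\e)$ u-separated set at least $2r$ apart, so no two of the images lie in one unstable $r$-ball. Hence $N^u(g,n,\e,y,\delta_1)\le A_{n+k}$, and we can take $K_\e=e^{(k+L)s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{usc}]
For any $s>\hu(f)$, Proposition \ref{cover} and Lemma \ref{basic} give $\hu\le s$ on a neighborhood of $f$.
\end{proof}

We turn to the topological entropy. Let $\pi_g$ be the projection of $TM$ onto $E^s_g\oplus E^c_g$ along $E^u_g$.

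\begin{lemma}[Shadowing]\label{shadow}
Let $G=g^N$ with $N\ge1$, and let $a>1$ satisfy $\max_x\|D_xG\circ\pi_g\|<a$. For each $\e>0$ there is $t>0$ with the following property. If $n\ge1$ and $d(y,z)\le ta^{-n}$, then some $w\in W^u_g(z,\e)$ satisfies
$$d(G^kw,G^ky)<\e\qquad\text{for }0\le k\le n.$$
\end{lemma}

\begin{proof}
We claim that there are $K,t_0>0$ such that, whenever $d(y,z)\le t_0$, some $z'\in W^u_g(z)$ satisfies
\begin{equation}\label{step}
d^u(z,z')\le K\,d(y,z),\qquad d(Gy,Gz')\le a\,d(y,z).
\end{equation}
Write $y=\exp_zv$ with $\|v\|=d(y,z)$, and take $z'=\phi_{g,z}(v-\pi_gv)$. The first inequality follows from \eqref{tangent}, because $\pi_g$ is bounded. By \eqref{tangent} and the uniform continuity of $DG$,
$$\exp_{Gz}^{-1}(Gy)-\exp_{Gz}^{-1}(Gz')=D_zG(\pi_gv)+o(\|v\|)$$
uniformly in $z$. Thus $d(Gy,Gz')=\|D_zG(\pi_gv)\|+o(\|v\|)$, which gives the second inequality for small $t_0$.

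Choose $t\le t_0$ with $t+Kt/(a-1)<\e$, and let $d(y,z)\le ta^{-n}$. Put $z_0=z$ and $z_{k+1}=Gz_k'$ for $0\le k<n$, where $z_k'$ is given by the claim for the pair $(G^ky,z_k)$. By induction these points are defined, and
$$d(G^ky,z_k)\le ta^{k-n}\quad(k\le n),\qquad d^u(z_k,z_k')\le Kta^{k-n}\quad(k<n).$$
Let $w=G^{-n}z_n$. The points $G^{k-j}z_j$, $j=k,\dots,n$, form a chain from $z_k$ to $G^kw$ in one leaf. Since $G^{-1}$ contracts leaves,
$$d^u(z_k,G^kw)\le\sum_{j=k}^{n-1}d^u(G^{k-j}z_j,G^{k-j}z_j')\le\sum_{j=k}^{n-1}Kta^{j-n}\le\frac{Kt}{a-1}.$$
For $k=0$ this shows $w\in W^u_g(z,\e)$. Adding $d(G^ky,z_k)\le t$ gives the remaining assertion.
\end{proof}

\begin{proposition}\label{top}
Suppose that $f$ has subexponential growth in the center direction, and let $\rho>0$. Then all $g$ in a neighborhood of $f$ satisfy
$$\htop(g)\le\hu(f)+(1+\dim M)\rho.$$
\end{proposition}

\begin{proof}
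The projections onto $E^s_f$ and $E^c_f$ are bounded, $Df$ contracts $E^s_f$, and the growth on $E^c_f$ is subexponential. So we can fix $N$ with $\max_x\|D_xf^N\circ\pi_f\|<a:=e^{N\rho}$. Let $g$ be so close to $f$ that the same inequality holds for $G=g^N$ and $\pi_g$, and that Proposition \ref{cover} applies with $s=\hu(f)+\rho$.

Fix $0<\e\le\delta_1$, and take $t$ from Lemma \ref{shadow}. For each $n$ there is a $ta^{-n}$-dense set $Z\subset M$ with $\#Z\le Ca^{n\dim M}$, where $C$ does not depend on $n$. For $z\in Z$, let $S_z$ be an $(nN+1,\e)$ u-separated subset of $\overline{W^u_g(z,\delta_1)}$ of largest cardinality.

Given $y\in M$, choose $z\in Z$ with $d(y,z)\le ta^{-n}$. Then take $w$ from Lemma \ref{shadow}, and $p\in S_z$ with $d^u_{nN+1}(w,p)<\e$. We have $d(G^ky,G^kp)<2\e$ for $0\le k\le n$. Two points $y$ with the same $p$ therefore stay within $4\e$ of each other during these iterates, and
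$$N(G,n+1,4\e)\le\sum_{z\in Z}\#S_z\le Ca^{n\dim M}K_\e e^{(nN+1)s}.$$
Letting $n\to\infty$ and then $\e\to0$, we obtain $N\htop(g)=\htop(G)\le N(\rho\dim M+s)$.
\end{proof}

\section{Proof of Theorem A}

It remains to bound the entropy from below. Write $h=\hu(f)$.

\begin{proposition}\label{pack}
Suppose that $f$ has uniform exponential growth along the unstable foliation, and let $\rho>0$. Then $\hu(g)\ge h-3\rho$ for all $g$ in a neighborhood of $f$.
\end{proposition}

\begin{proof}
Take $\delta\le r_0/6$ and $N$ as in Definition \ref{ueg}(1). Put $q=\lceil e^{N(h-3\rho)}\rceil$ and $r=\kappa\delta=2\delta/\kappa$. Each ball $W^u_f(x,\delta)$ contains $q$ disjoint sets $B^f_N(p_i,2\delta)$. For $(g,y)$ near $(f,x)$, Lemma \ref{compare} gives
$$B^g_N(\theta p_i,r)\subset\theta B^f_N(p_i,2\delta)\subset\theta W^u_f(x,\delta)\subset W^u_g(y,r),$$
and the sets on the left are disjoint because $\theta$ is injective. By compactness of $M$, for all $g$ near $f$ and all $y\in M$, the set $g^NW^u_g(y,r)$ contains $q$ disjoint unstable $r$-balls.

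By induction, $g^{lN}W^u_g(y,r)$ contains $q^l$ disjoint unstable $r$-balls. The $g^{lN}$-preimages of their centers form an $(lN+1,r)$ u-separated subset of $W^u_g(y,r)$. Lemma \ref{basic} now gives $\hu(g)\ge\frac1N\log q\ge h-3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) follows from Propositions \ref{usc} and \ref{pack}. For part (2), let $\rho>0$. By Proposition \ref{pack}, Lemma \ref{basic} and Proposition \ref{top}, all $g$ in a $C^1$ neighborhood of $f$ satisfy
$$h-3\rho\le\hu(g)\le\htop(g)\le h+(1+\dim M)\rho.$$
Taking $g=f$ and letting $\rho\to0$ shows that $\htop(f)=h$. The same inequalities then say that $\htop$ is $C^1$ continuous at $f$. The last assertion follows because the $C^\infty$ topology is finer than the $C^1$ topology.
\end{proof}

\section{Examples and concluding remarks}

\subsection{Algebraic examples}
In \cite[Section 5]{Wu}, uniform exponential growth for homogeneous translations is derived from exponential mixing, and for toral automorphisms from effective density of the leaves. For these maps it also follows from a volume count.

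\begin{proposition}\label{jac}
If $|\det Df|_{E^u_f}|$ is a constant $J$, then $f$ has uniform exponential growth along the unstable foliation.
\end{proposition}

\begin{proof}
By Theorem \ref{umt}, the leaf volumes of the unstable balls of a given radius $t\le r_0$ lie between two positive constants. Let $\e\le\delta\le r_0/4$. If $S\subset\overline{W^u_f(x,\delta)}$ is $(n+1,\e)$ u-separated, the unstable $\e/2$-balls about the points of $f^nS$ are disjoint and lie in $f^nW^u_f(x,2\delta)$. Hence $\#S\le CJ^n$ with $C=C(\e,\delta)$, and $h\le\log J$.

Now let $S$ be an $(n+1,4\delta)$ u-separated subset of $\overline{W^u_f(x,\delta/2)}$ of largest cardinality. The unstable $4\delta$-balls about the points of $f^nS$ cover $f^nW^u_f(x,\delta/2)$, so $\#S\ge cJ^n$ with $c=c(\delta)>0$. The $2\delta$-balls with the same centers are disjoint, and they lie in $f^nW^u_f(x,\delta)$ once $\lambda^n\ge4$. For large $n$ we have $cJ^n\ge e^{n(h-3\rho)}$, as required.
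\end{proof}

Let $T$ be a toral automorphism with matrix $A$. Alternatively, let $T$ be the left translation by $b$ on $H/\Gamma$, where $H$ is a connected Lie group and $\Gamma$ is a cocompact lattice, and put $A=\mathrm{Ad}\,b$. Assume that $A$ has an eigenvalue of modulus greater than one. In a right-invariant frame, $DT$ is the constant matrix $A$. Thus $T$ is a PHD for a suitable right-invariant metric, with constant unstable Jacobian and at most polynomial growth in the center. By Proposition \ref{jac} and Theorem A, both $\hu$ and $\htop$ are $C^1$ continuous at $T$. This recovers the continuity assertions of \cite[Theorems D, D$'$ and E]{Wu} at partially hyperbolic maps.

\subsection{Concluding remarks}
Each hypothesis of Theorem A is used once: subexponential growth in Proposition \ref{top}, and uniform exponential growth in Proposition \ref{pack}. The latter cannot be omitted. In \cite[Section 3]{RSY}, an Anosov flow is run at a speed that depends on a parameter in the circle. The time-one map of the resulting flow has linear growth in the center, and the topological entropy is not lower semicontinuous at it.

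\end{document}
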